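\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cO}{\mathcal O}
\newcommand{\Bn}{\widehat{B^n}}
\newcommand{\Norm}[2]{\|#1\|_{l_{#2}^A}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ai}{Ai}

\begin{document}

\title[$l_p$-norms of powers of a finite Blaschke product]
{Exact asymptotics for the $l_p$-norms of powers of a finite Blaschke product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every finite Blaschke product $B$ other than a monomial, and every
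$p\in(0,\infty]$, we find an asymptotic equivalent of the $l_p$-norm of the
Taylor coefficients of $B^n$. There are an integer $N\ge3$ and a critical
exponent $p_*=\frac{2(N-1)}{N-2}$ such that the norm has order
\[
n^{\frac{2-p}{2p}},\qquad n^{\frac{2-p}{2p}}(\log n)^{\frac1p},\qquad
n^{\frac{1-p}{Np}}
\]
for $p<p_*$, $p=p_*$ and $p>p_*$ respectively. We compute the leading
coefficient in each case. Below $p_*$ it is periodic in $n$, and generically
constant. From $p_*$ on it can be aperiodic and have no limit, already in
degree two. For a single Blaschke factor we obtain the exact constants in the
theorem of Szehr and Zarouf. We also show that the least degree in which a given
$N$ occurs is $\lfloor N/2\rfloor$, which answers a question of Borichev,
Fouchet and Zarouf.
\end{abstract}
\maketitle

\section{Introduction}

Let $\D$ be the open unit disk and let
\[
b_\lambda(z)=\frac{z-\lambda}{1-\bar\lambda z},\qquad\lambda\in\D .
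\]
Throughout, $B$ is a Blaschke product of finite degree $d$, that is, a
unimodular multiple of $b_{\lambda_1}\cdots b_{\lambda_d}$, and we assume that
$B$ is not a monomial. For $f=\sum_{k\ge0}\widehat f(k)z^k$ put
\[
\Norm fp^p=\sum_{k\ge0}|\widehat f(k)|^p\quad(0<p<\infty),\qquad
\Norm f\infty=\sup_{k\ge0}|\widehat f(k)| .
\]
The symbols $\lesssim$, $\asymp$ and $\cO$ hide constants that may depend on $B$
and $p$, while $\sim$ means that the quotient tends to $1$. Our subject is
$\Norm{B^n}p$ for large $n$.

The order $\sqrt n$ for $p=1$ goes back to Kahane \cite{K}, and Girard \cite{G}
found the limit of $n^{-1/2}\Norm{b_\lambda^n}1$. Blyudze and Shimorin \cite{BS}
showed that $\Norm{B^n}p\gtrsim n^{\frac{2-p}{2p}}$ for $p\ge1$, with a matching
upper bound for $p\in[1,2]$. For a single factor, Szehr and Zarouf \cite{SZ}
discovered a transition at $p=4$:
\begin{equation}\label{eq:SZ}
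\Norm{b_\lambda^n}p\asymp
\begin{cases}
n^{\frac{2-p}{2p}}&\text{if }1\le p<4,\\
(\log n/n)^{1/4}&\text{if }p=4,\\
n^{\frac{1-p}{3p}}&\text{if }4<p\le\infty.
\end{cases}
\end{equation}
Borichev, Fouchet and Zarouf \cite{BFZ1} gave asymptotic formulas for the
individual coefficients of $b_\lambda^n$. They remarked that these could be used
to find exact constants in \eqref{eq:SZ}, and left that computation to later
work. In \cite{BFZ2} they determined the order of $\Norm{B^n}\infty$ for general
$B$. We know of no earlier determination of the order for general $B$ and
$2<p<\infty$. See \cite{CZ} for a recent account and for applications to
composition operators. Here we treat all $B$ and all $p$, and we replace
$\asymp$ by $\sim$.

Write $B(e^{it})=e^{i\psi(t)}$ with $\psi$ real analytic. Then
\[
\psi'(t)=R(e^{it})>0,\qquad R(z)=\frac{zB'(z)}{B(z)},
\]
and the rational function $R$ is not constant. Points $t$ are always counted
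modulo $2\pi$. Let $N(\xi)$ be the least $j\ge2$ with $\psi^{(j)}(\xi)\ne0$, and
set
\[
N=\max_\xi N(\xi)\ge3,\qquad p_*=\frac{2(N-1)}{N-2}\in(2,4].
\]
The integer $N$ was introduced in \cite{BFZ2}, where it is proved that
$\Norm{B^n}\infty\asymp n^{-1/N}$.

\begin{thm}\label{thm:main}
Let $B$ be a finite Blaschke product which is not a monomial. As $n\to\infty$,
\[
\Norm{B^n}p\sim c_p(n)\cdot
\begin{cases}
n^{\frac{2-p}{2p}}&\text{if }0<p<p_*,\\
n^{\frac{2-p}{2p}}(\log n)^{\frac1p}&\text{if }p=p_*,\\
n^{\frac{1-p}{Np}}&\text{if }p_*<p\le\infty,
\end{cases}
\]
where the last exponent is $-1/N$ for $p=\infty$. The coefficients $c_p(n)$ are
given by \eqref{eq:sub}--\eqref{eq:crit} below and satisfy $c_p(n)\asymp1$.
\end{thm}

The coefficients are averages over compact groups. Let
$\Z_0^r=\{m\in\Z^r:\sum m_j=0\}$. For a subgroup $\Lambda\subset\Z^r_0$ and
$w\in\C^r$ define
\[
H_\Lambda=\{h\in(\partial\D)^r:h^m=1\text{ for all }m\in\Lambda\},\qquad
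M_p(\Lambda,w)=\Big\|\sum_jw_jh_j\Big\|_{L^p(H_\Lambda)} .
\]
Here $h^m=\prod h_j^{m_j}$, the group $H_\Lambda$ carries its Haar probability
measure, and $M_p=0$ if $r=0$. For $t\in\R^r$ put
$\Lambda(t)=\{m\in\Z_0^r:m\cdot t\in2\pi\Z\}$. We need the finite sets
\[
V=\{\psi'(\xi):\psi''(\xi)=0\},\qquad\Xi=\{\xi:N(\xi)=N\},
\]
and, for $\psi''(t)\ne0$ and $\xi\in\Xi$, the quantities
\[
a(t)=\frac{e^{i\frac\pi4\sgn\psi''(t)}}{\sqrt{2\pi|\psi''(t)|}},\qquad
\kappa_\xi=\frac{\psi^{(N)}(\xi)}{(N-1)!},\qquad
A_\xi(u)=\frac1{2\pi}\int_\R e^{i(\kappa_\xi\theta^N/N-u\theta)}\,d\theta .
\]
The last integral is improper. For $N=3$ it is an Airy function,
$A_\xi(u)=|\kappa_\xi|^{-1/3}\Ai(-\kappa_\xi^{-1/3}u)$.

\smallskip
\emph{The case $p<p_*$.} For $x\notin V$ let $t(x)=(t_j(x))_j$ list the
solutions of $\psi'(t)=x$. Then
\begin{equation}\label{eq:sub}
c_p(n)^p=\int_\R
M_p\Big(\Lambda(t(x)),\big(a(t_j(x))e^{in\psi(t_j(x))}\big)_j\Big)^p\,dx .
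\end{equation}

\emph{The case $p>p_*$.} For $v\in V$ let $\xi^v=(\xi_j)_j$ list the points of
$\Xi$ at which $\psi'=v$. Then
\begin{equation}\label{eq:super}
c_p(n)^p=\sum_{v\in V}\int_\R
M_p\Big(\Lambda(\xi^v),\big(A_{\xi_j}(u)e^{in\psi(\xi_j)}\big)_j\Big)^p\,du ,
\end{equation}
and $c_\infty(n)$ is the supremum of the corresponding $M_\infty$ over $v$ and
$u$.

\smallskip
\emph{The case $p=p_*$.} For $v\in V$, $\sigma=\pm1$ and small $y>0$, let
$t(y)=(t_j(y))_j$ list those branches of solutions of $\psi'(t)=v+\sigma y$
whose limits $\xi_j=t_j(0)$ lie in $\Xi$. Near $\xi\in\Xi$ we can write
$\psi'-\psi'(\xi)=\kappa_\xi g^{N-1}$ with $g$ analytic, $g(\xi)=0$ and
$g'(\xi)=1$. So each $t_j$ is a convergent power series in $y^{1/(N-1)}$, and
the limit $a_j=\lim_{y\to0}y^{1/p_*}a(t_j(y))$ exists, with
\begin{equation}\label{eq:aj}
|a_j|^{p_*}=(2\pi(N-1))^{-p_*/2}\,|\kappa_{\xi_j}|^{-\frac1{N-2}} .
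\end{equation}
For $0<s<1$ let $\Lambda_s$ be the group of all $m\in\Z_0^r$ such that
\[
\dist(m\cdot t(y),2\pi\Z)=\cO(y^{1/s-1})\qquad(y\to0).
\]
It is the intersection of $\Lambda(t(0))$ with a linear subspace that increases
with $s$, so it changes only finitely often. Then
\begin{equation}\label{eq:crit}
c_{p}(n)^{p}=\sum_{v\in V}\sum_{\sigma=\pm1}\int_0^{1-1/N}
M_{p}\Big(\Lambda_s,\big(a_je^{in\psi(\xi_j)}\big)_j\Big)^{p}\,ds .
\end{equation}

In view of Girard's theorem one might expect that $c_p(n)$ can always be
replaced by a constant. This is true under mild conditions, but false in
general.

\begin{thm}\label{thm:const}\leavevmode
\begin{enumerate}
\item Let $p<p_*$. Then $c_p(n)$ is periodic, with a period dividing $(2d)!$. It
is constant if the first two nonzero Taylor coefficients of $B$ are consecutive,
in particular if $B(0)B'(0)\ne0$.
\item Let $p\ge p_*$ and suppose that $\psi'$ is injective on $\Xi$. Then
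$c_p(n)=c_p$ is constant. With
$\mu_p=\frac1\pi\int_0^\pi|\cos\theta|^pd\theta$ we have
\begin{gather*}
c_p^p=\sum_{\xi\in\Xi}\int_\R|A_\xi|^p\quad(p_*<p<\infty),\qquad
c_\infty=\max_{\xi\in\Xi}\,\sup_\R|A_\xi|,\\
c_{p_*}^{p_*}=\frac{(1-1/N)\,e_N}{(2\pi(N-1))^{p_*/2}}
\sum_{\xi\in\Xi}|\kappa_\xi|^{-\frac1{N-2}},\qquad
e_N=\begin{cases}2,&N\text{ even},\\2^{p_*}\mu_{p_*},&N\text{ odd}.\end{cases}
\end{gather*}
\item For $B=b_{1/2}\,b_{-1/3}$ we have $p_*=4$, and $c_p(n)$ converges if and
only if $p<4$.
\end{enumerate}
\end{thm}

We do not know whether the period in (1) can exceed one for the remaining
products. For a single factor we get the following sharp form of \eqref{eq:SZ},
whose case $p=1$ is due to Girard.

\begin{cor}\label{cor:factor}
Let $B=b_\lambda$ with $\lambda\in(0,1)$, and put
\[
\alpha_0=\frac{1-\lambda}{1+\lambda},\qquad
\kappa_\pm=\frac{\lambda(1\pm\lambda)}{(1\mp\lambda)^3}.
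\]
Then $N=3$, $p_*=4$, and $c_p(n)=c_p$ does not depend on $n$. Explicitly,
\[
c_p^p=
\begin{cases}
\displaystyle\mu_p\Big(\frac2\pi\Big)^{p/2}\int_{\alpha_0}^{1/\alpha_0}
\frac{dx}{x^{p/2}\,[(x-\alpha_0)(\alpha_0^{-1}-x)]^{p/4}}&\text{if }0<p<4,\\[3ex]
\displaystyle\frac{1+6\lambda^2+\lambda^4}{2\pi^2\lambda(1-\lambda^2)}
&\text{if }p=4,\\[3ex]
\displaystyle\Big(\kappa_+^{\frac{1-p}3}+\kappa_-^{\frac{1-p}3}\Big)
\int_\R|\Ai|^p&\text{if }4<p<\infty,
\end{cases}
\]
and $c_\infty=\kappa_-^{-1/3}\max_\R|\Ai|$.
\end{cor}

Finally we determine how small $p_*$ can be in a given degree. In \cite{BFZ2}
each $N\ge3$ is realized in degree $N$, and $N=5,7$ are realized in degrees
$2,4$. The remark after Theorem 2 of that paper asks for the minimal degree.

\begin{thm}\label{thm:degree}
The least degree of a Blaschke product with a prescribed value $N\ge3$ is
$\lfloor N/2\rfloor$. The estimate $\Norm{B^n}p\asymp n^{\frac{2-p}{2p}}$ holds
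for all non-monomial $B$ of degree $d$ if and only if $p<\frac{4d}{2d-1}$.
\end{thm}

The three regimes of Theorem \ref{thm:main} come from three ranges of the index
$k$, shown in Table \ref{tab}. In each range $\Bn(k)$ is close to a finite sum
of oscillating terms, and we average the $p$-th power of its modulus over short
blocks of indices. The idea of combining stationary phase with equidistribution
is taken from \cite{G}, and it was used for $p=4$ in \cite{SZ}. For a general
product the terms need not oscillate independently, and the groups $\Lambda$
record the resonances between them. At $p=p_*$ even approximate resonances
matter, because they persist on a positive proportion of the scales $n^{-s}$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
$\dist(k/n,V)$&Typical size of $\Bn(k)$&Dominant for\\
\hline\hline
$\asymp1$&$n^{-1/2}$&$p<p_*$\\ \hline
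$n^{-s}$, \ $0<s<1-1/N$&$n^{-1/2+s/p_*}$&$p=p_*$\\ \hline
$\lesssim n^{-1+1/N}$&$n^{-1/N}$&$p>p_*$\\ \hline
\end{tabular}
\medskip
\caption{The ranges of $k$ that carry the norm.}\label{tab}
\end{table}

Section \ref{sec:upper} contains upper estimates and expansions for single
coefficients. In Section \ref{sec:lower} we sum them and prove Theorem
\ref{thm:main}. Theorem \ref{thm:const} and Corollary \ref{cor:factor} are
proved in Section \ref{sec:const}, and Theorem \ref{thm:degree} in Section
\ref{sec:degree}.

\section{Upper estimates}\label{sec:upper}

The next proposition collects what we need about $\Bn(k)$. The bound $n^{-1/N}$
in (1), and the expansion (4) for $k=nv+\cO(1)$, appear in \cite{BFZ2}.

\begin{prop}\label{prop:coef}
There are $L>\max V$ and $c>0$ with the following properties. Write $x=k/n$ and
$y=\dist(x,V)$.
\begin{enumerate}
\item For all $k$ we have $|\Bn(k)|\lesssim n^{-1/N}$. If $x\ge L$, then
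$|\Bn(k)|\le e^{-ck}$.
\item If $0\le x\le L$ and $y>0$, then
\[
\Bn(k)=n^{-1/2}\sum_{\psi'(t)=x}a(t)e^{i(n\psi(t)-kt)}+\cO\Big(\frac1{ny}\Big).
\]
\item If $0\le x\le L$, then
$|\Bn(k)|\lesssim n^{-1/2}\big(y+n^{-1+1/N}\big)^{-1/p_*}$.
\item If $v\in V$ and $k=nv+un^{1/N}$, then, uniformly for bounded $u$,
\[
n^{1/N}\Bn(k)=\sum_{\xi\in\Xi,\ \psi'(\xi)=v}
A_\xi(u)e^{i(n\psi(\xi)-k\xi)}+o(1).
\]
The functions $A_\xi$ are continuous and $A_\xi(0)\ne0$.
\end{enumerate}
\end{prop}

The proof rests on two classical facts: van der Corput's lemma
\cite[Ch.~VIII, Proposition 2 and its corollary]{St}, and the stationary phase
formula with a parameter \cite[Theorems 7.7.1 and 7.7.5]{H}.

\begin{lem}\label{lem:vdc}
Let $\phi$ be smooth and real on a compact interval $U$, with
$|\phi^{(j)}|\ge\tau>0$. If $j=1$, assume also that $\phi'$ is monotone. Then
for $\chi\in C^1(U)$,
\[
\Big|\int_U\chi e^{i\phi}\Big|\le
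C_j\tau^{-1/j}\Big(\sup_U|\chi|+\int_U|\chi'|\Big).
\]
\end{lem}

Since $\psi'$ has finitely many intervals of monotonicity in a period, the
monotonicity assumption can be ignored for the phase $n\psi(t)-kt$.

\begin{lem}\label{lem:sp}
Let $\phi_\rho(\theta)$ be real and smooth in $(\rho,\theta)$, and let
$\eta\in C_c^\infty(\R)$. Suppose that the critical points of $\phi_0$ in the
support of $\eta$ are nondegenerate. Then, uniformly for $\rho$ near $0$ and
$\tau>0$,
\[
\int\eta e^{i\tau\phi_\rho}=\sum_{\phi_\rho'(\theta)=0}\eta(\theta)
\sqrt{\frac{2\pi}{\tau|\phi_\rho''(\theta)|}}\,
e^{i\tau\phi_\rho(\theta)+i\frac\pi4\sgn\phi_\rho''(\theta)}+\cO(1/\tau),
\]
where the sum runs over the critical points in the support of $\eta$.
\end{lem}

For $\tau\le1$ this formula is trivial, as the integral and the sum are both
$\cO(\tau^{-1/2})$.

\begin{proof}[Proof of Proposition \ref{prop:coef}]
We start from $\Bn(k)=\frac1{2\pi}\int_0^{2\pi}e^{i(n\psi(t)-kt)}dt$.

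(1) Divide $[0,2\pi]$ into finitely many intervals, on each of which
$|\psi^{(j)}|\gtrsim1$ for some $j\in[2,N]$, and apply Lemma \ref{lem:vdc}.
Next, $B$ is holomorphic near a closed disk of some radius $\varrho>1$. Cauchy's
inequality gives $|\Bn(k)|\le C^n\varrho^{-k}$, and the second claim follows for
large $L$.

(2) By compactness it suffices to consider $x$ close to a given $v\in[0,L]$. For
each solution $\xi$ of $\psi'(\xi)=v$ choose a smooth cutoff $\chi_\xi$, equal
to $1$ near $\xi$ and supported in a short interval $U_\xi$. We take these
intervals disjoint and so short that on $U_\xi$
\[
|\psi^{(N(\xi))}(t)|\asymp1,\qquad|\psi'(t)-v|\asymp|t-\xi|^{N(\xi)-1}.
\]
On the support of $1-\sum\chi_\xi$ we have $|\psi'-x|\gtrsim1$, so this part of
the integral is $\cO(1/n)$. If $N(\xi)=2$, then Lemma \ref{lem:sp} with the
parameter $x-v$ shows that the part with $\chi_\xi$ equals the corresponding
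term of the sum, up to $\cO(1/n)$. These errors are admissible because $y$ is
bounded.

Now let $J=N(\xi)\ge3$. Then $v\in V$ and $x=v+\sigma y$ with $\sigma=\pm1$. Put
$\rho=y^{1/(J-1)}$ and $\tau=n\rho^J$. Fix $S$, independent of $y$, such that
$|\psi'(t)-v|\ge2y$ whenever $t\in U_\xi$ and $|t-\xi|\ge S\rho$. Let
$\eta\in C_c^\infty(\R)$ equal $1$ on $[-2S,2S]$. The function
$\chi_\xi(t)\big(1-\eta(\frac{t-\xi}\rho)\big)$ has uniformly bounded variation,
and $|\psi'-x|\ge y$ on its support. By Lemma \ref{lem:vdc} it contributes
$\cO(1/(ny))$. For small $y$, the substitution $t=\xi+\rho\theta$ turns what
remains into
\begin{gather*}
\frac\rho{2\pi}e^{i(n\psi(\xi)-k\xi)}
\int\eta(\theta)e^{i\tau\phi_\rho(\theta)}d\theta,\\
\phi_\rho(\theta)=
\frac{\psi(\xi+\rho\theta)-\psi(\xi)-v\rho\theta}{\rho^J}-\sigma\theta .
\end{gather*}
This phase extends smoothly to $\rho=0$, where it equals
$\psi^{(J)}(\xi)\theta^J/J!-\sigma\theta$. The critical points of this
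polynomial are nondegenerate and lie in $[-S,S]$. Lemma \ref{lem:sp} therefore
yields the terms of the sum with $t\in U_\xi$, with an error
$\cO(\rho/\tau)=\cO(1/(ny))$.

(3) For $y\le n^{-1+1/N}$ this is the bound in (1). For larger $y$ we use (2).
Near a zero $\xi$ of $\psi''$ with $N(\xi)=J\le N$ we have
$|\psi''(t)|\asymp|\psi'(t)-\psi'(\xi)|^{\frac{J-2}{J-1}}$. Hence
\begin{equation}\label{eq:a}
|a(t)|\lesssim\dist(\psi'(t),V)^{-1/p_*},
\end{equation}
which bounds the sum. The error term is bounded by means of the identity
\begin{equation}\label{eq:err}
\frac1{ny}=n^{-1/2}y^{-1/p_*}\big(ny^{\frac N{N-1}}\big)^{-1/2}.
\end{equation}

(4) Use the cutoffs from (2). The part with $1-\sum\chi_\xi$ is $\cO(1/n)$, and
a part with $N(\xi)<N$ is $\cO(n^{-1/N(\xi)})$. For $\xi\in\Xi$ substitute
$t=\xi+n^{-1/N}\theta$. For bounded $\theta$ the phase becomes
\[
n\psi(\xi)-k\xi+\kappa_\xi\theta^N/N-u\theta+o(1).
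\]
If $S$ is large in terms of the bound on $u$, the $\theta$-derivative of the
phase has modulus $\gtrsim S^{N-1}$ for $|\theta|\ge S$, $t\in U_\xi$. This
range thus contributes $\cO(S^{1-N})$ to the integral in $\theta$. The same
holds for the integral defining $A_\xi$, which is therefore continuous. Letting
$n\to\infty$ and then $S\to\infty$ proves the expansion. Finally
$\Re A_\xi(0)>0$, because
$\int_0^\infty e^{\pm i\theta^N}d\theta=\Gamma(1+\frac1N)e^{\pm i\pi/(2N)}$.
\end{proof}

\section{Lower estimates and exact asymptotics}\label{sec:lower}

Summing the bounds of Proposition \ref{prop:coef} gives upper estimates of the
orders stated in Theorem \ref{thm:main}. For lower estimates and exact
coefficients we have to control the interference between stationary points. The
following lemma does this. We write $|w|$ for the Euclidean norm and
$\mathbf e_j$ for the standard basis vectors.

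\begin{lem}\label{lem:mean}
Let $\Lambda$ be a subgroup of $\Z_0^r$.
\begin{enumerate}
\item If $\Lambda$ contains no vector $\mathbf e_i-\mathbf e_j$ with $i\ne j$,
then $M_2(\Lambda,w)=|w|$ and $M_p(\Lambda,w)\asymp|w|$ for $0<p\le\infty$, with
constants depending only on $p$ and $r$.
\item Let $I_n$ be nonempty finite sets, and let
$h_n:I_n\to(\partial\D)^r$ satisfy
\begin{equation}\label{eq:weyl}
\frac1{\#I_n}\sum_{k\in I_n}h_n(k)^m\longrightarrow\mathbf1_\Lambda(m)
\qquad\text{for every }m\in\Z_0^r .
\end{equation}
Suppose that $w_n\in\C^r$ is bounded and that
$F_n(k)=\sum_jw_{n,j}h_{n,j}(k)+o(1)$ uniformly on $I_n$. Then for $0<p<\infty$,
\[
\frac1{\#I_n}\sum_{k\in I_n}|F_n(k)|^p=M_p(\Lambda,w_n)^p+o(1).
\]
\item Condition \eqref{eq:weyl} holds for $h_n(k)=(e^{-ikt_j})_j$ and
$\Lambda=\Lambda(t)$, if the $I_n$ are intervals of integers with
$\#I_n\to\infty$.
\end{enumerate}
\end{lem}

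\begin{proof}
By Pontryagin duality, $\int_{H_\Lambda}h^m\,dh=\mathbf1_\Lambda(m)$ for all
$m\in\Z^r$.

(1) The coordinates $h_j$ are orthonormal on $H_\Lambda$, so $M_2=|w|$. We
always have $M_p\le M_\infty\le\sqrt r\,|w|$. The lower bound follows from
$M_p\ge M_2$ if $p\ge2$, and from $M_2^2\le M_\infty^{2-p}M_p^p$ if $p<2$.

(2) Consider the distribution of $e^{i\theta}h_n(k)$, with $k\in I_n$ and
$\theta\in[0,2\pi]$ independent and uniform. Its Fourier coefficients vanish
outside $\Z_0^r$. By \eqref{eq:weyl} it converges weakly to the Haar measure of
$H_\Lambda$. The functions $h\mapsto|\sum w_{n,j}h_j|^p$ are invariant under
$h\mapsto e^{i\theta}h$ and form a relatively compact subset of
$C((\partial\D)^r)$, so the convergence is uniform on them. The term $o(1)$ is
harmless, since $|\cdot|^p$ is uniformly continuous on bounded sets.

(3) The sums in question are geometric.
\end{proof}

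We first treat $p\ne p_*$. By Proposition \ref{prop:coef}(1) the coefficients
with $k>Ln$ make an exponentially small contribution to every norm. In this
section we replace them by zero. Let $\ell=\lceil\log n\rceil$ and
$I_n(x)=\Z\cap[nx,nx+\ell)$. For $p<\infty$ put
\[
G_n(x)=\frac1\ell\sum_{k\in I_n(x)}|\Bn(k)|^p .
\]
This function is supported in $[-1,L]$. Since $\ell=o(n^{1/N})$, Fubini's
theorem and Proposition \ref{prop:coef}(3) give
\begin{gather}
\sum_k|\Bn(k)|^p=n\int_\R G_n(x)\,dx,\label{eq:fub}\\
G_n(x)\lesssim n^{-p/2}\big(\dist(x,V)+n^{-1+1/N}\big)^{-p/p_*}.\label{eq:dom}
\end{gather}

\begin{proof}[Proof of Theorem \ref{thm:main} for $p<p_*$]
On a component $E$ of $\psi'(\R)\setminus V$ the solutions $t_j(x)$ can be
chosen analytic. Let $\Lambda_E$ be the group of those $m\in\Z_0^r$ for which
$m\cdot t(x)$ is a constant in $2\pi\Z$. For any other $m\in\Z_0^r$, the
relation $m\cdot t(x)\in2\pi\Z$ holds for at most countably many $x$. Thus
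\begin{equation}\label{eq:E}
\Lambda(t(x))=\Lambda_E\quad\text{for all but countably many }x\in E .
\end{equation}
In particular the integrand $W_n(x)$ of \eqref{eq:sub} is measurable.

Fix $x\notin V$. The derivative of $\psi(t_j(x))-xt_j(x)$ is $-t_j(x)$. So for
$k\in I_n(x)$,
\[
n\psi(t_j(k/n))-kt_j(k/n)=n\psi(t_j(x))-kt_j(x)+\cO(\ell^2/n).
\]
Proposition \ref{prop:coef}(2) now gives, uniformly on $I_n(x)$,
\[
n^{1/2}\Bn(k)=\sum_ja(t_j(x))e^{in\psi(t_j(x))}e^{-ikt_j(x)}+o(1),
\]
where the sum is empty if $x\notin\psi'(\R)$. By Lemma \ref{lem:mean},
$n^{p/2}G_n(x)-W_n(x)\to0$. By \eqref{eq:dom} and \eqref{eq:a}, both terms are
$\lesssim\dist(x,V)^{-p/p_*}$, which is integrable on $[-1,L]$. Dominated
convergence and \eqref{eq:fub} yield
\[
n^{p/2-1}\Norm{B^n}p^p=c_p(n)^p+o(1).
\]
The $t_j(x)$ are distinct modulo $2\pi$. Hence Lemma \ref{lem:mean}(1) shows
that $c_p(n)^p$ is comparable to $\int(\sum_j|a(t_j(x))|^2)^{p/2}dx$, which is
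finite and positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $p>p_*$]
Fix $v\in V$ and $u\in\R$. Put $x=v+un^{-1+1/N}$ and
$w_n(u)=(A_{\xi_j}(u)e^{in\psi(\xi_j)})_j$. Proposition \ref{prop:coef}(4) and
Lemma \ref{lem:mean} show that, for every finite exponent $p>0$,
\begin{equation}\label{eq:loc}
n^{p/N}G_n(x)=M_p(\Lambda(\xi^v),w_n(u))^p+o(1).
\end{equation}
Fix a small $\varepsilon>0$. As long as $|x-v|\le\varepsilon$, the left side is
$\lesssim(1+|u|)^{-p/p_*}$ by \eqref{eq:dom}. Taking the exponent $2$ and using
Lemma \ref{lem:mean}(1), we find that $|A_\xi(u)|\lesssim(1+|u|)^{-1/p_*}$.
Since $A_\xi$ is continuous and $A_\xi(0)\ne0$, the same lemma gives
$c_p(n)\asymp1$ for $p_*<p\le\infty$.

Let $p_*<p<\infty$. The set where $\dist(x,V)>\varepsilon$ contributes
$\cO(n^{1-p/2})=o(n^{(1-p)/N})$ to \eqref{eq:fub}. Therefore
\[
n^{\frac{p-1}N}\Norm{B^n}p^p=\sum_{v\in V}\int_{|u|\le\varepsilon n^{1-1/N}}
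n^{p/N}G_n(v+un^{-1+1/N})\,du+o(1).
\]
By \eqref{eq:loc} and dominated convergence this equals $c_p(n)^p+o(1)$.

Let $p=\infty$. The vector $(e^{-ik\xi_j})_j$ lies in $H_{\Lambda(\xi^v)}$. So
for each fixed $S$, Proposition \ref{prop:coef}(4) gives
$n^{1/N}|\Bn(k)|\le c_\infty(n)+o(1)$ when $\dist(k,nV)\le Sn^{1/N}$. For all
other $k$ we have $n^{1/N}|\Bn(k)|\lesssim S^{-1/p_*}$. Taking $S$ large proves
the upper bound.

For the lower bound it suffices to consider subsequences along which every
$e^{in\psi(\xi)}$, $\xi\in\Xi$, converges. Then $w_n(u)\to w(u)$ uniformly in
$u$, and $c_\infty(n)\to\sup_{v,u}M_\infty(\Lambda(\xi^v),w(u))$. By
\eqref{eq:loc},
\[
\liminf n^{1/N}\Norm{B^n}\infty\ge M_q(\Lambda(\xi^v),w(u))
\]
for all $v$, all $u$ and all finite $q$. Letting $q\to\infty$ completes the
proof.
\end{proof}

At the critical exponent the phases are no longer linear on the blocks. In place
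of geometric sums we use the Kusmin--Landau inequality \cite[Theorem 2.1]{GK}.
It says that if $f$ is real and $C^1$ on an interval, $f'$ is monotone and
$\dist(f',2\pi\Z)\ge\theta>0$, then the sum of $e^{if(k)}$ over the integers of
that interval is $\cO(1/\theta)$, with an absolute constant.

\begin{proof}[Proof of Theorem \ref{thm:main} for $p=p_*$]
\textbf{Step 1.} \emph{Passage to a logarithmic scale.}
Fix a small $\varepsilon\in(0,1)$, and note that $1-p/2=(1-p)/N$. By Proposition
\ref{prop:coef}(3), the indices with
$\dist(k/n,V)\notin[n^{-1+1/N},\varepsilon]$ contribute $\cO(n^{1-p/2})$ to
$\Norm{B^n}p^p$. This is negligible. So fix $v\in V$ and $\sigma=\pm1$, put
$y_k=\sigma(k/n-v)$, and consider
\[
\Sigma_n=\sum_{n^{-1+1/N}\le y_k\le\varepsilon}|\Bn(k)|^p .
\]
Let $g_n(k)=n^{p/2}y_k|\Bn(k)|^p$ for the indices in this sum, and $g_n(k)=0$
otherwise. These numbers are uniformly bounded. With $\delta=1/\log n$ define
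\[
J_n(s)=\{k\in\Z:n^{-s}\le y_k<(1+\delta)n^{-s}\},\qquad
\Gamma_n(s)=\frac1{\delta n^{1-s}}\sum_{k\in J_n(s)}g_n(k).
\]
We have $\#J_n(s)=\delta n^{1-s}+\cO(1)$. The function $\Gamma_n$ vanishes
unless $0<s<1-\frac1N+o(1)$, and it is therefore uniformly bounded. The
substitution $y=n^{-s}$ gives
\begin{equation}\label{eq:log}
\int_\R\Gamma_n(s)\,ds=\sum_k\frac{g_n(k)}{\delta n\log n}
\int_{y_k/(1+\delta)}^{y_k}\frac{dy}{y^2}=\frac{n^{p/2-1}}{\log n}\,\Sigma_n .
\end{equation}

\textbf{Step 2.} \emph{The coefficients on one block.}
Fix an irrational $s\in(0,1-\frac1N)$, and let $t_j(y)$, $\xi_j$, $a_j$ be as in
\eqref{eq:crit}. On $J_n(s)$ we have $y_k\to0$ and $ny_k^{N/(N-1)}\to\infty$.
The stationary points that do not tend to $\Xi$ have amplitude $o(y_k^{-1/p})$.
So Proposition \ref{prop:coef}(2) and \eqref{eq:err} give, uniformly on
$J_n(s)$,
\[
n^{1/2}y_k^{1/p}\,\Bn(k)=\sum_ja_je^{in\psi(\xi_j)}h_{n,j}(k)+o(1),
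\]
where $h_{n,j}(k)=e^{if_j(k)}$ and
$f_j(k)=n\psi(t_j(y_k))-kt_j(y_k)-n\psi(\xi_j)$.

\smallskip
\textbf{Step 3.} \emph{Equidistribution.}
We check \eqref{eq:weyl} on $J_n(s)$ with $\Lambda=\Lambda_s$. Fix $m\in\Z_0^r$,
and put $f=\sum m_jf_j$ and $\Theta(y)=m\cdot t(y)$. Regard $k$ as a real
variable. Since $n\psi'(t_j(y_k))=k$,
\[
f'(k)=-\Theta(y_k),\qquad f(nv)=-nv\,\Theta(0).
\]
If $\Theta$ is a constant in $2\pi\Z$, then $m\in\Lambda_s$ and $e^{if(k)}=1$ at
all integers $k$. Otherwise, as $\Theta$ is a power series in $y^{1/(N-1)}$, it
is monotone for small $y$, and $\dist(\Theta(y),2\pi\Z)\asymp y^\gamma$ for some
rational $\gamma\ge0$. In particular $\gamma\ne1/s-1$.

If $\gamma>1/s-1$, then $m\in\Lambda_s$ and $\Theta(0)\in2\pi\Z$. Integrating
$f'$ we obtain
\[
f(k)=-k\Theta(0)+\cO(n^{1-s(1+\gamma)})=-k\Theta(0)+o(1).
\]
So $e^{if(k)}\to1$ uniformly on $J_n(s)$.

If $\gamma<1/s-1$, then $m\notin\Lambda_s$, and the Kusmin--Landau inequality
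gives
\[
\sum_{k\in J_n(s)}e^{if(k)}=\cO(n^{s\gamma})=o(\delta n^{1-s}).
\]
This proves \eqref{eq:weyl}.

\smallskip
\textbf{Step 4.} \emph{Integration over the scales.}
By Lemma \ref{lem:mean}(2),
\[
\Gamma_n(s)-M_p\big(\Lambda_s,(a_je^{in\psi(\xi_j)})_j\big)^p\longrightarrow0
\]
for almost every $s\in(0,1-\frac1N)$. Apply bounded convergence in
\eqref{eq:log} and sum over $v$ and $\sigma$. This gives
\[
\Norm{B^n}p^p=(c_p(n)^p+o(1))\,n^{1-p/2}\log n .
\]
For $i\ne j$ we have $\dist(t_i(y)-t_j(y),2\pi\Z)\gtrsim y^{1/(N-1)}$, while
$1/s-1>1/(N-1)$. So Lemma \ref{lem:mean}(1) applies to $\Lambda_s$. At least one
pair $(v,\sigma)$ has a nonempty list of branches, and hence $c_p(n)\asymp1$.
\end{proof}

\section{The leading coefficients}\label{sec:const}

Below the critical exponent, a resonance is a multiplicative relation between
branches of the algebraic function $R^{-1}$. We study it by letting the
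monodromy group act. This technique is familiar from moment problems and from
Abelian integrals on zero-dimensional cycles, see \cite{GP}.

\begin{proof}[Proof of Theorem \ref{thm:const}(1)]
Let $E$ and $\Lambda_E$ be as in \eqref{eq:E}, and let $m\in\Lambda_E$. The
derivative of $\sum m_j\psi(t_j(x))$ is $x\sum m_jt_j'(x)=0$. So
\[
\zeta(m)=\prod_jB(e^{it_j(x)})^{m_j}
\]
is constant on $E$. Suppose that $\zeta(m)^P=1$ for all $E$ and all
$m\in\Lambda_E$. Then $(e^{iP\psi(t_j(x))})_j\in H_{\Lambda_E}$, and the
invariance of Haar measure in \eqref{eq:sub} gives $c_p(n+P)=c_p(n)$. We show
that one can always take $P=(2d)!$, and that one can take $P=1$ under the
additional hypothesis.

The poles of $R$ are simple. They lie at the nonzero zeros of $B$ and at their
reflections in the circle. Hence $D=\deg R\le2d$. Let $z_1(x),\dots,z_D(x)$ be
the branches of $R^{-1}$ near a generic point of $E$, the first ones being the
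$e^{it_j(x)}$. Extending $m$ by zeros, we have
\begin{equation}\label{eq:rel}
\sum_jm_j=0,\qquad\prod_jz_j^{m_j}=1,\qquad\prod_jB(z_j)^{m_j}=\zeta(m).
\end{equation}
If $R=R_1/R_2$ in lowest terms, the $z_j$ are the roots of $R_1(z)-xR_2(z)$,
which is irreducible over $\C(x)$. So the Galois group $\mathcal G$ of
$\mathcal K=\C(z_1,\dots,z_D)$ over $\C(x)$ permutes them transitively, and its
order divides $(2d)!$. By transitivity, $\Pi=\prod_{g\in\mathcal G}B(gz_j)$ does
not depend on $j$. Multiplying all conjugates of the last identity in
\eqref{eq:rel}, we find
\[
\zeta(m)^{|\mathcal G|}=\Pi^{\sum m_j}=1 .
\]

Now suppose that $B(z)=z^\nu(\beta_0+\beta_1z+\cdots)$ with
$\beta_0\beta_1\ne0$. Then $R(0)=\nu$ and $R'(0)=\beta_1/\beta_0\ne0$. Since
$R(1/\bar z)=\overline{R(z)}$, both $0$ and $\infty$ are simple solutions of
$R=\nu$. View $x$ and the $z_j$ as meromorphic functions on the compact Riemann
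surface of $\mathcal K$. At every point of this surface, the values of the $z_j$
list the solutions of $R(z)=x$ with multiplicity. So the $z_j$ have zeros and
poles only where $x=\nu$. At each such point exactly one function $z_i$ has a
zero and exactly one function $z_{i'}$ has a pole. The orders of this zero and
this pole both equal the order of vanishing of $x-\nu$.

Join all pairs $i,i'$ that arise in this way. The result is a
$\mathcal G$-invariant graph on $\{1,\dots,D\}$. The second identity in
\eqref{eq:rel} forces $m_i=m_{i'}$ along each edge, so $m$ has a constant value
$m_C$ on each connected component $C$. The function $\prod_{j\in C}z_j$ has no
zeros or poles, and is thus constant. Because
\[
\frac{d(B(z_j))}{B(z_j)}=x\,\frac{dz_j}{z_j},
\]
the function $\omega_C=\prod_{j\in C}B(z_j)$ is constant too. The group
$\mathcal G$ permutes the components transitively and fixes constants. Hence all
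components have the same size, and all $\omega_C$ have the same value $\omega$.
It follows that $\sum_Cm_C=0$ and $\zeta(m)=\omega^{\sum_Cm_C}=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:const}(2)]
Each list $\xi^v$ has at most one entry, so \eqref{eq:super} reduces to the
stated formulas. Now let $p=p_*$ and $\xi\in\Xi$. If $N$ is even, there is one
branch tending to $\xi$ for each sign $\sigma$, and for each of them
$M_p=|a_1|$. If $N$ is odd, there are two branches for one sign and none for the
other. In that case $|t_1(y)-t_2(y)|\asymp y^{1/(N-1)}$, so $\Lambda_s=\{0\}$ for
$s<1-\frac1N$, and $M_p^p=2^p\mu_p|a_1|^p$. It remains to insert \eqref{eq:aj}
into \eqref{eq:crit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:const}(3)]
Here $B(0)\neq0$ and $B'(0)/B(0)=7/6$, so $c_p(n)$ is constant for $p<p_*$. We
have
\[
\psi'(t)=g(\cos t),\qquad g(c)=\frac3{5-4c}+\frac4{5+3c}.
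\]
The function $g$ is strictly convex on $[-1,1]$ and $g'(0)=0$. So the zeros of
$\psi''$ are $0$, $\pi$ and $\pm\pi/2$, with the following data:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccc}
\xi&0&\pi&\pm\pi/2\\ \hline
\psi'(\xi)&7/2&7/3&7/5\\
\psi'''(\xi)&-189/16&-77/27&168/125
\end{array}
\]
Thus $N=3$ and $p_*=4$. As in part (2), the contributions of $v=7/2$ and $v=7/3$
do not depend on $n$. Further,
\[
B(\pm i)=e^{\pm i\vartheta},\qquad e^{i\vartheta}=-\frac{24+7i}{25}.
\]
The only roots of unity in $\mathbb Q(i)$ are $\pm1$ and $\pm i$, so the
sequence $n\vartheta$ is dense modulo $2\pi$.

Let $p>4$ and $v=7/5$. The group $\Lambda(\xi^v)$ is generated by $(2,-2)$, so
$H_{\Lambda(\xi^v)}=\{h_1=\pm h_2\}$. Also $A_{\pi/2}=A_{-\pi/2}=:A$. Formula
\eqref{eq:super} becomes
\begin{align*}
c_p(n)^p&=\mathrm{const}+2^{p-1}
\big(|\cos n\vartheta|^p+|\sin n\vartheta|^p\big)\int_\R|A|^p,\\
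c_\infty(n)&=2\max\big(|\cos n\vartheta|,|\sin n\vartheta|\big)\sup_\R|A| .
\end{align*}
For the second line we used that $\sup|A_\xi|=|\kappa_\xi|^{-1/3}\sup|\Ai|$ is
largest at $\xi=\pm\pi/2$. Neither sequence converges.

Let $p=4$ and $v=7/5$. Only $\sigma=1$ contributes. The branches are
$t_{1,2}(y)=\frac\pi2\pm c\sqrt y+\cO(y)$, with $c>0$, and $t_{3,4}=-t_{1,2}$.
Their weights in \eqref{eq:crit} are
\[
w_{1,2}=|a_1|e^{\pm i\pi/4+in\vartheta},\qquad w_{3,4}=\overline{w_{1,2}} .
\]
The number $M_4(\Lambda_s,w)^4$ is the sum of
$w_{j_1}w_{j_2}\overline{w_{j_3}w_{j_4}}$ over all quadruples for which
$m=\mathbf e_{j_1}+\mathbf e_{j_2}-\mathbf e_{j_3}-\mathbf e_{j_4}$ lies in
$\Lambda_s$. Such a term depends on $n$ through the factor $e^{iqn\vartheta}$,
where $q=m_1+m_2-m_3-m_4$. Since $m\cdot t(0)=q\pi/2$, only $q\in\{0,\pm4\}$ can
occur.

If $q=4$, then $j_1,j_2\in\{1,2\}$ and $j_3,j_4\in\{3,4\}$, and
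\[
m\cdot t=t_{j_1}+t_{j_2}+t_{j_3-2}+t_{j_4-2}.
\]
For $s<2/3$, membership in $\Lambda_s$ requires the terms in $\sqrt y$ to
cancel. This leaves six quadruples. Each of them gives the term
$|a_1|^4e^{4in\vartheta}$. Each also has $m\cdot t=2\pi+\cO(y)$, so that
$m\in\Lambda_s$ at least for $\frac12\le s<\frac23$. The terms with $q=-4$ are
the complex conjugates. Hence
\[
c_4(n)^4=C_0+C_1\cos4n\vartheta,\qquad C_1\ge2|a_1|^4>0,
\]
and this sequence does not converge either.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:factor}]
Here $x=\psi'(t)=\frac{1-\lambda^2}{1+\lambda^2-2\lambda\cos t}$.
Differentiating $1/x$ gives
\[
|\psi''(t)|=x\sqrt{(x-\alpha_0)(\alpha_0^{-1}-x)} .
\]
The zeros of $\psi''$ are $0$ and $\pi$. At these points $\psi'$ equals
$\alpha_0^{-1}$ and $\alpha_0$, and $|\psi'''|/2$ equals $\kappa_+$ and
$\kappa_-$. So $N=3$, and Theorem \ref{thm:const}(2) gives the formulas for
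$p>4$. Since $\mu_4=3/8$, it also gives
$c_4^4=(\kappa_+^{-1}+\kappa_-^{-1})/(4\pi^2)$, which is the stated value.

For $x\in(\alpha_0,\alpha_0^{-1})$ there are two stationary points $\pm t_1(x)$,
and $t_1$ is not constant. By \eqref{eq:E} the group $\Lambda(t(x))$ is trivial
for almost every $x$. So for $p<4$ the integrand of \eqref{eq:sub} is
$2^p\mu_p(2\pi|\psi''(t_1(x))|)^{-p/2}$, as required.
\end{proof}

\section{The critical exponent in a given degree}\label{sec:degree}

We construct extremal products as perturbations of $z^d$. Products with
$N=2d+1$ are known in signal processing as all-pass filters with maximally flat
group delay, and they go back to Thiran \cite{T}. The argument below is
independent of that construction and covers even $N$ as well.

\begin{proof}[Proof of Theorem \ref{thm:degree}]
For $\xi\in\Xi$ the function $R-\psi'(\xi)$ has a zero of order $N-1$ at
$e^{i\xi}$. Since $\deg R\le2d$, we get
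\begin{equation}\label{eq:Nd}
N\le2d+1,
\end{equation}
that is, $d\ge\lfloor N/2\rfloor$.

For small $q\in\C^d$ put
\[
Q(z)=1+\sum_{j=1}^dq_jz^j,\qquad
B_q(z)=\frac{z^d\,\overline{Q(1/\bar z)}}{Q(z)} .
\]
This is a Blaschke product of degree $d$, and it is a monomial only for $q=0$.
Its phase satisfies
\[
\psi'(t)=d-2\Re\frac{e^{it}Q'(e^{it})}{Q(e^{it})}=d+T_q(t)+\cO(|q|^2),\qquad
T_q(t)=-2\Re\sum_{j=1}^djq_je^{ijt}.
\]
After analytic continuation in $t$, this expansion is uniform in a strip around
$\R$. Consider the smooth map
\[
\Phi(q)=\big(\psi'(0)-d,\ \psi''(0),\ \dots,\ \psi^{(2d)}(0)\big)\in\R^{2d}.
\]
Its real differential at $0$ sends $q$ to $(T_q(0),\dots,T_q^{(2d-1)}(0))$. A
trigonometric polynomial of degree at most $d$ which vanishes to order $2d$ at
the origin is a multiple of $(1-\cos t)^d$. As $T_q$ has mean zero, the
differential is injective. So $\Phi$ is a diffeomorphism between neighborhoods
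of the origins of $\C^d$ and $\R^{2d}$.

Choose $q$ with $\Phi(q)=(\varepsilon,0,\dots,0)$ for a small $\varepsilon>0$.
Then $N(0)\ge2d+1$, and $N=2d+1$ by \eqref{eq:Nd}.

Next let $d\ge2$, and choose $q$ with $\Phi(q)=(0,\dots,0,\varepsilon)$. Then
$N(0)=2d$. As $\varepsilon\to0$, the function $\psi''/\varepsilon$ converges
uniformly in the strip to a nonzero trigonometric polynomial of degree at most
$d$. By Hurwitz's theorem, for small $\varepsilon$ the function $\psi''$ has at
most $2d$ real zeros in a period, counted with multiplicity. The origin accounts
for $2d-2$ of them. So $N(\xi)\le4\le2d$ at every other point, and $N=2d$.

Thus every $N\ge3$ occurs in degree $\lfloor N/2\rfloor$. These products also
meet the convention $B(0)\ne0$ of \cite{BFZ2}, since otherwise $B/z$ would have
the same $N$ and a smaller degree.

The largest value of $N$ in degree $d$ is $2d+1$, so the smallest value of $p_*$
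is $\frac{4d}{2d-1}$. By Theorem \ref{thm:main}, the estimate
$\Norm{B^n}p\asymp n^{\frac{2-p}{2p}}$ holds exactly when $p<p_*$. This proves
the second assertion.
\end{proof}

\end{document}
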